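\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\TB}{T_{\text{BEC}}}

\begin{document}

\title{A Brunn-Minkowski inequality for Bose-Einstein condensation on curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the condensation temperature $\TB$ of an ideal Bose gas depends on the shape of a closed surface of genus zero and fixed area. We prove that, for every particle number $N$, $1/\TB$ is convex along the geodesics of the space of shapes. No symmetry is assumed. For surfaces of revolution these geodesics are the linear interpolations of $1/\rho^2$, where $\rho$ is the distance from the axis at fixed enclosed area. It follows that $\TB$ has no stationary shape other than the sphere and decreases along every geodesic that leaves it. On an elongated surface, $1/\TB$ lies between the maximum and the sum of a spherical and a one-dimensional contribution. For ellipsoids this gives explicit bounds at all $N$ and aspect ratios, and places the onset of the suppression at aspect ratios of order $\ln N$. We also obtain the large-$N$ critical temperature of any genus-zero surface of revolution as a single quadrature.
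\end{abstract}

\maketitle

\section{Introduction}

An ideal Bose gas cannot condense in an infinite plane. On a closed surface, however, the ground state is separated by a gap and becomes strongly populated below a temperature $\TB$. Shell-shaped atomic gases \cite{carollo,jia} have made this setting experimentally relevant. Real shells are seldom round, so it matters how $\TB$ responds to a change of shape.

The spherical case was treated in Refs.~\cite{ts,bereta}. Tononi and Astrakharchik \cite{ta} then computed the spectra of ellipsoids and tori numerically and observed that elongation suppresses condensation. Their results cover two families of shapes over a finite range of parameters, and leave open what law governs the effect.

In spectral geometry, the closest results that we know compare a surface with the sphere. Hersch \cite{hersch} showed that the sphere uniquely minimizes the sum of the first three reciprocal eigenvalues; see Refs.~\cite{eddaoudi,wz,liu} for recent refinements. Morpurgo \cite{morpurgo} obtained the analogous result for the regularized sum of all of them. That sum is proportional to the Mabuchi energy, whose convexity along the geodesics of Refs.~\cite{mabuchi,semmes,donaldson} was proved in Refs.~\cite{bb,clp}. These results do not control the Bose distribution at finite $N$.

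Here we prove a convexity inequality for the whole spectrum. Our main result is that, if $\Sigma_t$ is a geodesic joining any two smooth genus-zero surfaces of equal area, then for every $N$
\begin{equation}
\frac{1}{\TB(\Sigma_t)}\le\frac{1-t}{\TB(\Sigma_0)}+\frac{t}{\TB(\Sigma_1)} .
\label{main}
\end{equation}
Like the Brunn-Minkowski inequality and its K\"ahler analogue \cite{berndtsson}, it relates arbitrary pairs of shapes. It therefore orders nonspherical surfaces among themselves and bounds $\TB$ from both sides. We use it to turn the suppression observed in Ref.~\cite{ta} into the inequalities \eqref{cross} and \eqref{ellbounds}, valid at all $N$.

\section{Single-particle spectrum on genus-zero surfaces}

We set $\hbar=M=k_B=1$ and fix the area to $4\pi$. For area $S$, all temperatures are multiplied by $4\pi/S$. The subscript $\circ$ refers to the unit sphere.

By uniformization, a smooth closed surface of genus zero has metric $wg_\circ$ with $w>0$. Its area element is $dA=w\,dA_\circ$ and its Laplacian is $\Delta=\Delta_\circ/w$. We write the Schr\"odinger equation for the excited states as
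\begin{equation}
-\Delta f_j=f_j/\kappa_j,\qquad \kappa_1\ge\kappa_2\ge\dots>0,
\end{equation}
with real orthonormal $f_j$. The energies are $1/(2\kappa_j)$, and we study the partial sums $K_n=\kappa_1+\dots+\kappa_n$.

For a density $\nu$ of zero integral, let $\nu(\chi)=\int\chi\,\nu$ and
\begin{equation}
\|\nu\|^2=\sup_\chi\Big[2\nu(\chi)-\int|\nabla\chi|^2dA\Big].
\label{norm}
\end{equation}
This norm does not depend on $w$, because the Dirichlet integral is conformally invariant. Since $\|f\,dA\|^2=\langle f,(-\Delta)^{-1}f\rangle$, Fan's principle \cite{fan} gives
\begin{equation}
K_n\ge\sum_{j=1}^n\|\phi_j\,dA\|^2
\label{fan}
\end{equation}
for any orthonormal functions $\phi_j$ of zero mean, with equality for $\phi_j=f_j$.

\subsection{Geodesics between two surfaces}

Write $w=1+\Delta_\circ u$. For a smooth path $u_t$, define
\begin{equation}
\psi=\partial_tu,\qquad c=\partial_t\psi-|\nabla\psi|^2,
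\end{equation}
with the gradient taken in the metric at time $t$. Then $\partial_t\,dA=\Delta\psi\,dA$. The path is a geodesic if $c=0$ \cite{mabuchi,semmes,donaldson}.

We use the following theorem of Chen \cite{chen} (see also Theorems 1.1, 1.2 and 1.4 of Ref.~\cite{ch}). Given smooth positive endpoints $w_0,w_1$ and $0<\delta\le1$, there is a smooth path joining them with
\begin{equation}
c\,w=\delta,\qquad 0<w\le C,
\label{delta}
\end{equation}
where $C$ is independent of $\delta$. As $\delta\to0$, the potentials converge uniformly to a path $u_t$, called the geodesic. Its densities $w_t$ are bounded and nonnegative, but need not be smooth. Their spectrum is defined variationally in Appendix~\ref{appB}.

\subsection{Convexity of the spectrum}

We claim that along every geodesic, and for every $n$,
\begin{equation}
K_n(w_t)\ \text{is a convex function of } t .
\label{convex}
\end{equation}
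The proof uses transplanted trial functions, in the tradition of P\'olya and Schiffer \cite{ps}. It also uses the observation \cite{semmes,donaldson} that a geodesic is a Hamiltonian flow in imaginary time.

Take a smooth path, fix a time $t_0$, and let $f_1,\dots,f_n$ be eigenfunctions at that time. We transport them in two ways.

First, we follow the time-dependent field $V=-\nabla\psi$. Its flow carries the area element at time $t_0$ to the one at time $t$. The transported functions therefore remain orthonormal and of zero mean. Call $E(t)$ the corresponding right-hand side of Eq.~\eqref{fan}. Then
\begin{equation}
E(t)\le K_n(w_t),\qquad E(t_0)=K_n(w_{t_0}).
\label{touch}
\end{equation}

Second, we keep the surface fixed and follow for a time $s$ the area-preserving field $Y=J\nabla\psi$, where $J$ is the rotation by $\pi/2$. By Eq.~\eqref{fan}, the corresponding sum $\tilde E(s)$ is maximal at $s=0$, so $\tilde E''(0)\le0$.

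In Appendix~\ref{appA} we derive the identities
\begin{align}
E'(t_0)&=\int\Delta\psi\sum_{j\le n}\kappa_jf_j^2\,dA,
\label{first}\\
E''(t_0)+\tilde E''(0)&=2\sum_{j\le n}\int c\,\big(\kappa_j|\nabla f_j|^2-f_j^2\big)dA .
\label{second}
\end{align}
On a smooth geodesic $c=0$, hence $E''(t_0)\ge0$. A continuous function that is touched from below at every point by a function with nonnegative second derivative is convex. This proves \eqref{convex} for smooth geodesics.

On the path \eqref{delta} the gradient term in Eq.~\eqref{second} is nonnegative, so
\begin{equation}
E''(t_0)\ge-2\delta\sum_{j\le n}\int f_j^2\,dA_\circ\ge-2C_1\delta n^2 .
\label{error}
\end{equation}
The last bound, with $C_1$ independent of $\delta$, $n$ and $t_0$, is proved in Appendix~\ref{appB}. Thus $K_n+C_1\delta n^2t^2$ is convex. The same appendix shows that $K_n$ converges as $\delta\to0$, which completes the proof of \eqref{convex}.

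A convex function lies above its tangent at $t=0$, whose slope is at least $E'(0)$ by Eq.~\eqref{touch}. The path \eqref{delta} therefore also gives
\begin{equation}
K_n(w_1)\ge K_n(w_0)+\int\Delta\psi\sum_{j\le n}\kappa_jf_j^2\,dA-C_1\delta n^2,
\label{tangent}
\end{equation}
with the integral evaluated at $t=0$.

\subsection{Axially symmetric surfaces}

Label the parallels of a surface of revolution by $x\in[-1,1]$, so that the area below a parallel is $2\pi(1+x)$. If $\rho(x)$ is its radius, the metric is
\begin{equation}
h\,dx^2+h^{-1}d\varphi^2,\qquad h=1/\rho^2 .
\end{equation}
The sphere has $h_\circ=1/(1-x^2)$. The surface is smooth when $h>0$ and $h-h_\circ$ is smooth on $[-1,1]$ \cite{af}.

The straight lines $h_t=(1-t)h_0+th_1$ are smooth geodesics, as is known from toric geometry \cite{guan}. To check this, introduce the conformal coordinate $\xi=\int_0^xh\,dx'$ and map each parallel to the height $\tanh\xi$ on the sphere. Then
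\begin{equation}
w=\frac{\cosh^2\xi}{h},\qquad u=x\xi-\int_0^x\xi\,dx'-\ln\cosh\xi .
\label{wu}
\end{equation}
Both are smooth, because $x\mapsto\tanh\xi$ is a diffeomorphism of $[-1,1]$. Let $\eta(x)=\int_0^x(h_1-h_0)\,dx'$. At fixed $\xi$ we have $\partial_tx=-\eta/h$ and $\psi=-\int_0^x\eta\,dx'$. Hence $\partial_t\psi=\eta^2/h=|\nabla\psi|^2$, that is, $c=0$.

For angular momentum $m$, the Dirichlet form is $\int(|\chi'|^2/h+m^2h|\chi|^2)\,dx$. States with $m\ne0$ thus have $\kappa\le1/\min h$. For $m=0$, the inverse Laplacian on zero-mean functions is the one-dimensional operator
\begin{equation}
\langle f,G_{1D}[h]f\rangle=\int_{-1}^1h(x)\Big(\int_{-1}^xf\,dx'\Big)^2dx .
\label{G1D}
\end{equation}
It is linear in $h$, and its trace is $\frac12\int(1-x^2)h\,dx$.

Now let $\sigma\ge0$ be smooth, and let $K_n^{1D}[\sigma]$ be the partial sums of $G_{1D}[\sigma]$. Along the ray $h+t\sigma$ the $m\neq0$ sectors stay bounded, so $K_n/t\to K_n^{1D}[\sigma]$ as $t\to\infty$. The slope of a convex function never exceeds its asymptotic slope. Therefore
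\begin{equation}
K_n(h+\sigma)\le K_n(h)+K_n^{1D}[\sigma].
\label{subadd}
\end{equation}

\section{Bose-Einstein condensation}

At zero chemical potential, the number of excited atoms is
\begin{equation}
N_T=\sum_{j\ge1}F(2T\kappa_j),\qquad F(y)=\frac1{e^{1/y}-1},
\label{NT}
\end{equation}
with $F(0)=0$. As in Ref.~\cite{ta}, $\TB$ is defined by $N_T=N$. The derivative $F'(y)=[2y\sinh(1/2y)]^{-2}$ increases from $0$ to $1$. Thus $F$ is increasing and strictly convex, and $F(y)\le y$.

Write $\beta[\kappa]=1/\TB$ for a nonincreasing sequence $\kappa$. It is proportional to the overall scale of $\kappa$. Moreover, for three such sequences,
\begin{equation}
K_n\le K_n^a+K_n^b\ \ \text{for all }n\ \ \Longrightarrow\ \ \beta\le\beta^a+\beta^b .
\label{triangle}
\end{equation}
To see this, set $B=\beta^a+\beta^b$, $y_j=2\kappa_j/B$ and $\bar y_j=2(\kappa^a_j+\kappa^b_j)/B$. Convexity gives $F(y_j)-F(\bar y_j)\le F'(y_j)(y_j-\bar y_j)$. The weights $F'(y_j)$ are nonincreasing, so summation by parts shows that $\sum F(y_j)\le\sum F(\bar y_j)$. Using convexity again,
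\begin{equation*}
\sum_jF(\bar y_j)\le\sum_{i=a,b}\frac{\beta^i}{B}\sum_jF(2\kappa_j^i/\beta^i)=N .
\end{equation*}
Hence $\beta\le B$. Equations \eqref{convex} and \eqref{triangle} together prove the main result \eqref{main}.

\subsection{Stationary shapes}

Under a variation of $w$, first-order perturbation theory gives
\begin{equation}
\delta N_T=2T\int\frac{\delta w}{w}\sum_jp_j\kappa_jf_j^2\,dA,
\end{equation}
where $p_j=F'(2T\kappa_j)$ is nonincreasing and decays exponentially in $j$. So $\TB$ is stationary at fixed area exactly when $\sum_jp_j\kappa_jf_j^2$ is constant on the surface at $T=\TB$. The sphere has this property, by the addition theorem for spherical harmonics.

Let $w_0$ be any stationary shape and $w_1$ any other shape. Multiply Eq.~\eqref{tangent} by $p_n-p_{n+1}\ge0$ and sum over $n$. The integrals add up to a constant times $\int\Delta\psi\,dA=0$. Letting $\delta\to0$, we obtain
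\begin{equation}
\sum_jp_j\,[\kappa_j(w_1)-\kappa_j(w_0)]\ge0 .
\end{equation}
Strict convexity of $F$ now gives $N_T(w_1)\ge N_T(w_0)$, with equality only if the two spectra coincide.

Every stationary shape therefore maximizes $\TB$ and has the spectrum of the sphere. By the equality case of Hersch's inequality \cite{hersch}, it is round. We conclude that, for each $N$, the sphere is the only stationary shape, and every other shape has $\TB<T_\circ$. There are no secondary maxima, minima or saddles.

By convexity, $\TB$ is then nonincreasing along every geodesic that starts at the sphere. On the lines $h_\circ+t\sigma$ it is strictly decreasing for $t\ge0$, for any $\sigma\not\equiv0$ of either sign. An explicit example is the family $h=h_\circ+\alpha$,
\begin{equation}
\rho^2=\frac{1-x^2}{1+\alpha(1-x^2)} .
\end{equation}
Its curvature is $(1+\alpha+3\alpha x^2)/[1+\alpha(1-x^2)]^3$, so for $\alpha>-1/4$ these are convex surfaces in space. They are oblate for $\alpha<0$ and approach a long capped cylinder as $\alpha\to\infty$. For every $N$, $\TB$ increases strictly up to $\alpha=0$ and decreases strictly afterwards.

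Equation \eqref{main} also shows that removing an up-down asymmetry never lowers $\TB$. Indeed, $h(x)$ and $h(-x)$ describe the same surface, so their average has at least the same critical temperature.

\subsection{Elongated surfaces}

Call a surface of revolution elongated if $\sigma=h-h_\circ\ge0$. This means that no parallel is longer than the spherical one enclosing the same area. Let $T_{1D}$ be the critical temperature computed from the spectrum of $G_{1D}[\sigma]$. For every $N$,
\begin{equation}
\max\Big\{\frac1{T_\circ},\frac1{T_{1D}}\Big\}\le\frac1{\TB}\le\frac1{T_\circ}+\frac1{T_{1D}} .
\label{cross}
\end{equation}
The upper bound follows from Eqs.~\eqref{subadd} and \eqref{triangle}. The lower bound follows from $\TB\le T_\circ$ and from $G_{1D}[h]\ge G_{1D}[\sigma]$.

A one-dimensional problem thus determines $\TB$ within a factor of two, for any profile, elongation and atom number. Along the ray $h_\circ+t\sigma$, Eq.~\eqref{cross} shows that $1/\TB$ grows linearly. Hence the exponent in Eq.~\eqref{main} is optimal: $\TB^{-p}$ is not convex for any $0<p<1$.

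Two explicit bounds are useful. Define $q=h/h_\circ$. From $F(y)\le y$ and the trace of $G_{1D}[\sigma]$,
\begin{equation}
\frac1{T_{1D}}\le\frac1N\int_{-1}^1(q-1)\,dx .
\label{up}
\end{equation}
Keeping one term in Eq.~\eqref{NT}, and estimating $\kappa_1$ with $f\propto x$ in Eq.~\eqref{G1D}, gives
\begin{equation}
\frac1{\TB}\ge\frac34\ln\Big(1+\frac1N\Big)\int_{-1}^1(1-x^2)^2h\,dx .
\label{low}
\end{equation}

For large $N$ the shape dependence can be found exactly. For any fixed smooth genus-zero surface of revolution, elongated or not, Appendix~\ref{appC} gives
\begin{gather}
N_T=2T\big[\ln(2T)+2\gamma-1+\mathcal M\big]+\tfrac13+O(1/T),
\label{largeN}\\
\mathcal M=\frac12\int_{-1}^1(q-1-\ln q)\,dx,
\label{M}
\end{gather}
where $\gamma$ is Euler's constant. The constant $\mathcal M$ is the Mabuchi energy in its toric form \cite{donaldson2}. It is obtained from the profile without solving the Schr\"odinger equation.

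\subsection{Ellipsoidal surface}

Consider an ellipsoid with equatorial semi-axis $a$, polar semi-axis $b$ and aspect ratio $r=b/a$. With $z=\cos\theta$, set
\begin{equation}
\ell(z)=\sqrt{z^2+r^2(1-z^2)},\qquad\bar\ell=\int_0^1\ell\,dz .
\end{equation}
After rescaling the area to $4\pi$,
\begin{equation}
x=\frac1{\bar\ell}\int_0^z\ell\,dy,\qquad h=\frac{\bar\ell}{1-z^2}.
\end{equation}

We first show that $h$ increases strictly with $r$ at fixed $x$. By symmetry, take $0\le z<1$. Let $k=\partial_r\ln\ell$, which is positive for $z<1$, and $\bar k=\partial_r\ln\bar\ell>0$. Differentiating $\bar\ell\,(1-x)=\int_z^1\ell\,dy$ at fixed $x$ gives $\partial_rz$, and hence
\begin{equation}
\partial_r\ln h=\bar k+\frac{2z}{(1-z^2)\ell(z)}\int_z^1(k-\bar k)\,\ell\,dy .
\end{equation}
Since $\ell(y)/y$ is decreasing, $2z\int_z^1\ell\,dy\le(1-z^2)\ell(z)$. The negative term is therefore at most $\bar k$ in magnitude, and $\partial_r\ln h>0$. In particular, prolate ellipsoids are elongated in the sense defined above.

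For $r\ge1$ the function $\ell$ is nonincreasing, so $x\ge z$ and $q\le\bar\ell\le h$. Also, $\ell\ge r\sqrt{1-z^2}$ implies $\bar\ell\ge\pi r/4$ and $\partial_r\bar\ell\le\pi/4$. Inserting these bounds in Eqs.~\eqref{cross}--\eqref{low}, we find for all $N$ and all $r\ge1$
\begin{equation}
\max\Big\{\frac1{T_\circ},\frac{\pi r}{5}\ln\Big(1+\frac1N\Big)\Big\}\le\frac1{\TB}\le\frac1{T_\circ}+\frac{\pi(r-1)}{2N}.
\label{ellbounds}
\end{equation}
By Eq.~\eqref{largeN}, $1/T_\circ\sim2\ln N/N$. Thus $\TB/T_\circ\to1$ when $r\ll\ln N$, whereas $\TB$ is of order $N/r$ when $r\gg\ln N$.

At large $N$ the dependence on $r$ is monotonic on each side of the sphere. From Eq.~\eqref{M},
\begin{equation}
\partial_r\mathcal M=\frac12\int_{-1}^1(q-1)\,\partial_r\ln h\,dx
\end{equation}
has the sign of $r-1$, and $\partial_r^2\mathcal M>0$ at $r=1$. Equation \eqref{largeN} can be differentiated twice in $r$ (Appendix~\ref{appC}), and $\partial_rN_T=0$ at $r=1$ for every $T$. Hence, on any compact range of aspect ratios and for all sufficiently large $N$, $\TB$ increases strictly for $r<1$ and decreases strictly for $r>1$.

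Flattening has only a bounded effect. As $r\to0$, $q\to(1+|x|)/2$, and $\mathcal M$ rises to $3/4-\ln2\approx0.057$.

These results modify two statements of Ref.~\cite{ta}. There, $\TB$ is described as decreasing with $b/a$ from the pancake to the cigar. This cannot hold on the oblate side, since every oblate ellipsoid lies below the sphere for every $N$.

A discontinuous slope of the condensate fraction at $b/a=1$ is also reported there. However, the number equation reads $N=\sum_{k\ge1}e^{k\mu/T}Z(k/2T)$, where $Z(\tau)=\operatorname{Tr}e^{\tau\Delta}$ is smooth in $r$ and stationary at the sphere. The exact fraction is therefore smooth, with zero slope at that point.

\section{Conclusion}

We have shown that every partial sum of reciprocal energy levels, and with them $1/\TB$ at every atom number, is geodesically convex on the space of genus-zero shapes. This structure excludes stationary shapes other than the sphere and gives two-sided bounds on the crossover to one dimension. For large clouds on a surface of revolution, the effect of the shape reduces to the integral \eqref{M}.

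Three questions remain outside these results. First, ellipsoids do not lie on a single geodesic. For them we proved bounds at all $N$, but monotonicity in $r$ only at large $N$. Second, our inequalities concern the occupation at $\mu=0$ that defines $\TB$. For $\mu<0$ the occupation is not convex in $\kappa$, so the method does not order the self-consistent condensate fractions. Third, tori are not covered, because Eq.~\eqref{second} acquires a negative term on a surface with handles. The behavior there is different: on a long torus the flat metric is stationary, yet it does not minimize the regularized trace \cite{ds}.

\appendix

\section{Variation of the trial sums}
\label{appA}

It suffices to treat one eigenfunction $f$, with $-\Delta f=f/\kappa$. Let $\nu(t)$ and $\tilde\nu(s)$ be the images of $f\,dA$ under the flows of $V$ and $Y$. Primes denote derivatives at $t=t_0$ and $s=0$. For a fixed smooth function $\chi$,
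\begin{align*}
\nu'(\chi)&=\!\int\! f\,V\chi\,dA, &\nu''(\chi)&=\!\int\! f\,(\partial_t+V)(V\chi)\,dA,\\
\tilde\nu'(\chi)&=\!\int\! f\,Y\chi\,dA, &\tilde\nu''(\chi)&=\!\int\! f\,Y(Y\chi)\,dA .
\end{align*}
The potential generated by $f\,dA$ is $\kappa f$, so
\begin{equation}
(\|\nu\|^2)'=2\nu'(\kappa f),\quad(\|\nu\|^2)''=2\|\nu'\|^2+2\nu''(\kappa f),
\label{A1}
\end{equation}
and likewise for $\tilde\nu$. The first expression equals $-\kappa\int\nabla\psi\cdot\nabla f^2\,dA$, which gives Eq.~\eqref{first}.

By Eq.~\eqref{norm}, $\|\nu'\|$ is the $L^2$ norm of the projection of $f\nabla\psi$ onto gradient fields. Similarly, $\|\tilde\nu'\|$ is the norm of its projection onto rotated gradients. A surface of genus zero has no harmonic vector fields, so these projections are complementary:
\begin{equation}
\|\nu'\|^2+\|\tilde\nu'\|^2=\int f^2|\nabla\psi|^2dA .
\label{A2}
\end{equation}
In higher genus, the squared norm of the harmonic part of $f\nabla\psi$ must be subtracted on the right.

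Let $H_\psi$ and $H_\chi$ denote covariant Hessians. We have $V\chi=-\nabla\psi\cdot\nabla\chi$, and the inverse metric changes at the relative rate $-\Delta\psi$. Using $\partial_t\psi=c+|\nabla\psi|^2$, we find
\begin{align*}
\partial_t(V\chi)&=-\nabla c\cdot\nabla\chi-2H_\psi(\nabla\psi,\nabla\chi)+\Delta\psi\,\nabla\psi\cdot\nabla\chi,\\
V(V\chi)&=H_\psi(\nabla\psi,\nabla\chi)+H_\chi(\nabla\psi,\nabla\psi).
\end{align*}
A symmetric $2\times2$ matrix obeys $JHJ=H-(\operatorname{tr}H)\,I$. Therefore $\nabla_YY=(H_\psi-\Delta\psi)\nabla\psi$, and
\begin{equation*}
Y(Y\chi)=H_\chi(Y,Y)+H_\psi(\nabla\psi,\nabla\chi)-\Delta\psi\,\nabla\psi\cdot\nabla\chi .
\end{equation*}
The vectors $\nabla\psi$ and $Y$ are orthogonal and of equal length. Adding the three expressions thus gives
\begin{equation}
(\nu''+\tilde\nu'')(\chi)=\int f\big(|\nabla\psi|^2\Delta\chi-\nabla c\cdot\nabla\chi\big)dA .
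\end{equation}
For $\chi=\kappa f$, the first term cancels Eq.~\eqref{A2}. From Eq.~\eqref{A1} we are left with
\begin{equation*}
(\|\nu\|^2)''+(\|\tilde\nu\|^2)''=-2\kappa\!\int\! f\,\nabla c\cdot\nabla f\,dA=\kappa\!\int\! c\,\Delta(f^2)\,dA .
\end{equation*}
Since $\kappa\Delta(f^2)=2\kappa|\nabla f|^2-2f^2$, this is Eq.~\eqref{second}.

\section{Removal of the regularization}
\label{appB}

Let $\bar f_j$ be the mean of $f_j$ with respect to $dA_\circ$. The Dirichlet integral of $f_j$ is $1/\kappa_j$, so the Poincar\'e inequality on the sphere gives
\begin{equation*}
\int(f_j-\bar f_j)^2dA_\circ\le\frac1{2\kappa_j}.
\end{equation*}
From $\int f_jw\,dA_\circ=0$ we get $4\pi\bar f_j=-\int(f_j-\bar f_j)w\,dA_\circ$. With $w\le C$, the Cauchy-Schwarz inequality then yields
\begin{equation*}
\int f_j^2dA_\circ\le\frac{1+C^2}{2\kappa_j}.
\end{equation*}
Korevaar's theorem \cite{korevaar} states that $1/\kappa_j\le C_2j$ for all genus-zero surfaces of area $4\pi$, with a universal $C_2$. Summing over $j\le n$ proves Eq.~\eqref{error}.

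For any bounded $w\ge0$ of integral $4\pi$, the $\kappa_j$ are defined as the eigenvalues of the quadratic form
\begin{equation*}
\int\chi^2w\,dA_\circ-\frac1{4\pi}\Big(\int\chi w\,dA_\circ\Big)^2
\end{equation*}
relative to the Dirichlet integral, on $H^1$ modulo constants. This agrees with the earlier definition for smooth $w>0$.

As $\delta\to0$, the densities are uniformly bounded and their potentials converge uniformly. They therefore converge weakly-$*$ in $L^\infty$ for each $t$. Since $H^1$ embeds compactly in $L^2$, the quadratic forms converge uniformly on the unit ball, and so each $\kappa_j$ converges. The bound $\kappa_j\le C\kappa_{j,\circ}$ shows that $N_T$ and $\TB$ converge as well.

\section{Expansion for large particle number}
\label{appC}

Expanding the Bose factor gives $N_T=\sum_{k\ge1}[Z(k/2T)-1]$. For the sphere, this is the inverse Mellin transform of $\Gamma(s)\zeta(s)\zeta_\circ(s)(2T)^s$, where $\zeta$ is Riemann's function and
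\begin{equation*}
\zeta_\circ(s)=\sum_{l\ge1}\frac{2l+1}{[l(l+1)]^s}=\frac1{s-1}+2\gamma-1+O(s-1).
\end{equation*}
With $\zeta_\circ(0)=-2/3$, the poles at $s=1$ and $s=0$ give Eq.~\eqref{largeN} with $\mathcal M=0$.

For any other shape, set $D=Z-Z_\circ$. The first two terms of the heat expansion, $1/\tau+1/3$, are fixed by the area and the genus. Hence $D$ is smooth on $[0,\infty)$, vanishes at $\tau=0$, and decays exponentially together with its derivatives. The Euler-Maclaurin formula gives
\begin{equation}
\sum_{k\ge1}D(k/2T)=2T\mathcal M+O(1/T),\qquad\mathcal M=\int_0^\infty D\,d\tau .
\end{equation}
For a smooth family of metrics, the heat expansion can be differentiated in the parameter \cite{bgv}. The same estimate therefore holds for $\partial_rD$ and $\partial_r^2D$, uniformly on compact ranges of $r$.

The integral $\mathcal M$ is the difference of the regularized traces of $(-\Delta)^{-1}$. Morpurgo's formula \cite{morpurgo,steiner} expresses it as
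\begin{equation}
\mathcal M=\frac1{4\pi}\int\big(w\ln w-|\nabla_\circ u|^2\big)\,dA_\circ .
\end{equation}
Inserting Eq.~\eqref{wu}, for which $\partial_\xi u=x-\tanh\xi$, we obtain
\begin{equation*}
2\mathcal M=\int(2\ln\cosh\xi-\ln h)\,dx-\int(x-\tanh\xi)^2d\xi .
\end{equation*}
The function $2x\ln\cosh\xi-2\xi$ tends to $\mp2\ln2$ at $x=\pm1$. Integrating its differential gives
\begin{equation*}
\int2\ln\cosh\xi\,dx=-4\ln2+\int(2-2x\tanh\xi)\,d\xi .
\end{equation*}
Using $\int(1-\tanh^2\xi)\,d\xi=2$ and $d\xi=h\,dx$, we arrive at
\begin{equation*}
2\mathcal M=2-4\ln2+\int_{-1}^1(q-\ln h)\,dx .
\end{equation*}
Finally, $\ln h=\ln q-\ln(1-x^2)$ and $\int_{-1}^1\ln(1-x^2)\,dx=4\ln2-4$, which yields Eq.~\eqref{M}.

\end{document}
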